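\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\AD}{\mathcal A(\mathbb D)}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bD}{\mathbf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fN}{\mathfrak N}

\begin{document}

\title[Global dimension of Hilbert modules]{The category of Hilbert modules over the disk algebra has infinite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46H25; Secondary 47A60, 46M18, 47B35.}
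\keywords{Polynomially bounded operator, Hilbert module, global dimension,
Foguel--Hankel operator, completely bounded cohomology}

\begin{abstract}
Carlson, Clark, Foias and Williams proved in 1994 that the groups $\Ext^n$,
$n\geq2$, vanish in the category of Hilbert modules over the disk algebra
that are similar to contractive ones. We prove that the category of all
Hilbert modules over the disk algebra, that is, of polynomially bounded
operators, has infinite global dimension. So does the category of power
bounded operators. There is a cyclic $C_0$-contraction $T$, with $I-T$ of
trace class, such that $\Ext^n(T,T)\neq0$ for every $n\geq1$. The same method
gives nonzero completely bounded Hochschild cohomology of the disk algebra in
every positive degree.
\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a Hilbert space is {\it power bounded} if
$\sup_n\|T^n\|<\infty$. It is {\it polynomially bounded} if
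$\|f(T)\|\leq K\|f\|_\infty$ for some $K$ and all polynomials $f$, where
$\|\cdot\|_\infty$ is the supremum norm on the unit disk $\mathbb D$. In the
second case the disk algebra $\AD$ acts on the space, which is then called a
{\it Hilbert module} [DoP]. We consider three categories
$$\mathsf C\subset\mathsf H\subset\mathsf P.$$
Their objects are, respectively, the operators similar to contractions, the
polynomially bounded operators, and the power bounded operators. The
morphisms are the bounded intertwining maps.

In each of these categories, $\Ext^n(\cK,\cH)$ is the Yoneda group of exact
sequences
\begin{equation}\label{11}
0\to\cH\to\mathcal X_1\to\dots\to\mathcal X_n\to\cK\to0 .
\end{equation}
Sequences are identified under the equivalence relation generated by the
morphisms of sequences that are the identity on $\cH$ and $\cK$; see
[M, Ch.~III]. The {\it global dimension} is the supremum of those $n$ for
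which $\Ext^n$ is not identically zero.

The study of these groups was begun in [CC] and [CCFW]. The second paper
contains the following result.

{\it Isometries are projective in $\mathsf C$, and
$\Ext^n_{\mathsf C}=0$ for $n\geq2$. Unitary operators are projective in
$\mathsf H$.}

Thus $\mathsf C$ has global dimension one. The Halmos conjecture
$\mathsf C=\mathsf H$ would have given the same value for $\mathsf H$.
Pisier [Pi] disproved the conjecture, and his example shows that
$\Ext^1_{\mathsf H}(S_\infty,S_\infty^*)\neq0$, where $S_\infty$ is the
unilateral shift of countably infinite multiplicity. The bilateral shift is a
projective and injective extension of $S_\infty^*$ by $S_\infty$, so dimension
shifting gives nonzero elements of $\Ext^2_{\mathsf H}(S^*_\infty,S^*_\infty)$
and $\Ext^3_{\mathsf H}(S^*_\infty,S_\infty)$. At this point dimension
shifting stops. Later work, such as [Cl1] and [Cl2], concerns $\Ext^1$ and
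projectivity. We know of no earlier nonzero class of degree greater than
three, and of no earlier determination of the global dimension of $\mathsf H$.

In this paper that dimension is found to be infinite. The main result,
Theorem \ref{thm54}, states that
$$\Ext^{2r-1}_{\mathsf H}(S_\infty,S_\infty^*)\neq0\quad\text{and}\quad
\Ext^{2r}_{\mathsf H}(S_\infty,S_\infty)\neq0\qquad\text{for all }r\geq1,$$
and that the classes we construct remain nonzero in $\mathsf P$. The same
conclusion about global dimension follows for the polydisk and ball algebras
(Corollary \ref{cor55}). In Theorem \ref{thm61} we show that $\AD$ has nonzero
completely bounded Hochschild cohomology in every positive degree; see [Pa]
and [MR] for the homological algebra of operator modules. In Theorem
\ref{thm73} all degrees are realized by one cyclic contraction of class $C_0$.

Our sequences are obtained by splicing $r$ commuting copies of Pisier's
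extension, with the bilateral shift placed between consecutive copies. If such
a sequence were trivial, its cocycle would have a primitive that factors
through Hilbert spaces. By the easy half of Grothendieck's double limit
criterion [Gr], the $r$ lacunary frequencies could then be sent to infinity in
any order. In the limit they behave as $r$ independent variables, and the
cocycle leads to a product of $r$ partial derivatives, which is not a
coboundary. The use of a trace to detect the lacunary coefficients comes from
[Pi], and the use of invariant means to split extensions comes from [CCFW].

Section 2 passes from trivial extensions to primitives. Sections 3 and 4 are
preparatory; they introduce the cocycles and the complexes in which the limits
are taken. The main theorem is proved in Section 5. Section 6 treats the
completely bounded cohomology, and Section 7 the cyclic contraction.

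We close the introduction with notation. Throughout, $\mathcal U$ is a free
ultrafilter on $\mathbb N=\{1,2,\dots\}$ and $\LIM$ is a Banach limit. For a
function $F$ of two variables, $\gamma_2(F)\leq K$ means that
$F(x,y)=\langle\xi_x,\xi'_y\rangle$ for vectors in a Hilbert space with
$\sup\|\xi_x\|\cdot\sup\|\xi'_y\|\leq K$. This defines a norm. Its balls are
closed under pointwise limits, as one sees by taking ultraproducts. Hence they
are also closed under pointwise Banach limits. Since bounded sequences in
Hilbert space have weak limits along $\mathcal U$,
\begin{equation}\label{12}
\lim_{k\to\mathcal U}\lim_{k'\to\mathcal U}F(x_k,y_{k'})
=\lim_{k'\to\mathcal U}\lim_{k\to\mathcal U}F(x_k,y_{k'})
\qquad\text{if }\gamma_2(F)<\infty .
\end{equation}

\section{Construction of primitives from trivial extensions}

Let $M$ be a commutative monoid. An {\it $M$-module} is a Hilbert space with a
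uniformly bounded unital representation of $M$. For
$M_\varnothing=\{z^a:a\geq0\}$ these are the objects of $\mathsf P$.

An {\it $n$-cochain} from an $M$-module $\cK$ to an $M$-module $\cH$ is a map
$\psi\colon M^n\to B(\cK,\cH)$. Its coboundary is
\begin{multline*}
(d\psi)(m_1,\dots,m_{n+1})=m_1\psi(m_2,\dots,m_{n+1})\\
+\sum_{i=1}^n(-1)^i\psi(\dots,m_im_{i+1},\dots)
+(-1)^{n+1}\psi(m_1,\dots,m_n)m_{n+1}.
\end{multline*}
Composable cochains are multiplied by the rule
$$(\psi\psi')(m_1,\dots,m_{n+n'})
=\psi(m_1,\dots,m_n)\psi'(m_{n+1},\dots,m_{n+n'}),$$
and $d(\psi\psi')=(d\psi)\psi'+(-1)^n\psi\,d\psi'$. Cochains on
$M_\varnothing$ are extended multilinearly to polynomials.

We call $\psi$ {\it factorable} if
\begin{equation}\label{21}
\psi(m_1,\dots,m_n)=V_0\pi_1(m_1)V_1\cdots\pi_n(m_n)V_n,
\end{equation}
where the $\pi_i$ are $M$-module actions and the $V_i$ are bounded operators.
Taking direct sums shows that the factorable cochains form a linear space.
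Products and coboundaries of factorable cochains are factorable.

A {\it derivation} is a $1$-cochain $\delta$ with $d\delta=0$. A bounded
derivation from $\cK$ to $\cH$ makes $\cH\oplus\cK$ an $M$-module, with $m$
acting as $\left(\begin{smallmatrix}m&\delta(m)\\0&m\end{smallmatrix}\right)$.
So $\delta$ is factorable, and it defines an extension
$0\to\cH\to\cH\oplus\cK\to\cK\to0$.

\begin{lemma}\label{lem21}
Let $\cH_0,\dots,\cH_n$ be objects of $\mathsf P$, and let $\delta_i$ be a
bounded derivation from $\cH_i$ to $\cH_{i-1}$, $1\leq i\leq n$. If the splice
of the corresponding extensions is zero in
$\Ext^n_{\mathsf P}(\cH_n,\cH_0)$, then $\delta_1\cdots\delta_n=d\psi$ for a
factorable $\psi$. If the extensions lie in $\mathsf H$ and the splice is zero
in $\Ext^n_{\mathsf H}(\cH_n,\cH_0)$, then all $\pi_i$ in \eqref{21} can be
taken polynomially bounded.
\end{lemma}

\begin{proof}
Put $\cK=\cH_n$. Let $h^k(\mathcal X)$ be the cohomology of the complex of
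factorable cochains from $\cK$ to $\mathcal X$. A short exact sequence of
modules splits as a sequence of Hilbert spaces. It therefore gives a short
exact sequence of these complexes, and natural connecting homomorphisms.

Cut a sequence \eqref{11} into $n$ short exact sequences, and apply their
connecting homomorphisms successively to $I_{\cK}\in h^0(\cK)$. This gives an
element of $h^n(\cH)$. By naturality, it depends only on the equivalence class
of \eqref{11}. It is zero for the trivial sequence, which splits if $n=1$ and
has a zero intermediate kernel if $n\geq2$.

For the extension defined by $\delta$, a cocycle $\chi$ lifts to $(0,\chi)$,
and $d(0,\chi)=(\delta\chi,0)$. So the connecting homomorphism is left
multiplication by $\delta$, and the element attached to our splice is the
class of $\delta_1\cdots\delta_n$. For the last assertion, use the same
argument with only polynomially bounded $\pi_i$ allowed in \eqref{21}.
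\end{proof}

\section{Preliminaries: Foguel--Hankel derivations}

We need a Hilbert space $\cE$, operators $C_{l,j}$ on $\cE$ ($l,j\geq1$) with
$\|C_{l,j}\|\leq2$, a von Neumann algebra $\fN$ containing them, and a state
$\varphi$ on $B(\cE)$. Let $\fA$ be the unital $C^*$-algebra generated by the
$C_{l,j}$. For a finite set $F\subset\mathbb N$ and $j\in\mathbb N^F$ put
$C_j=\prod_{l\in F}C_{l,j_l}$. We require the following.
\begin{enumerate}
\item[(C1)] If $l\neq l'$, then $C_{l,j}$ commutes with $C_{l',j'}$ and
$C_{l',j'}^*$.
\item[(C2)] $\varphi(aX)=\varphi(Xa)$ for $a\in\fA$ and $X\in\fN$.
\item[(C3)] For $j,k\in\mathbb N^F$, $\varphi(C_j^*C_k)$ equals $1$ if $j=k$
and $0$ otherwise.
\end{enumerate}
Two such systems will be used.

{\it The CAR system.} Let $\fA$ be the tensor product of countably many copies
of the CAR algebra. Let $c_{l,j}$, $j\geq1$, be the generators of the $l$th
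copy, and put $C_{l,j}=\sqrt2\,c_{l,j}$. Let $\cE$ be the GNS space of the
trace of $\fA$, with cyclic vector $\Omega$, and put $\fN=B(\cE)$. The
$C_{l,j}$ with $l,j\leq J$ generate a finite dimensional $C^*$-algebra $\fA_J$.
Let $\varphi$ be a weak$^*$ cluster point, as $J\to\infty$, of the states
$X\mapsto\int\langle vXv^*\Omega,\Omega\rangle\,dv$, the integral being taken
over the unitary group of $\fA_J$. Then $\varphi$ extends the trace and is
invariant under conjugation by the unitaries of every $\fA_J$. Hence
(C1)--(C3) hold.

{\it The free system.} Let $G$ be the direct sum of countably many free
groups, the $l$th of which has free generators $x_{l,j}$, $j\geq1$. Put
$\cE=\ell^2(G)$, and let $C_{l,j}$ be left translation by $x_{l,j}$. Let $\fN$
be the group von Neumann algebra, and let $\varphi$ be the vector state at the
identity element.

Write $L^2(\mathbb T)=H_+\oplus H_-$, where $H_+$ and $H_-$ are spanned by the
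$z^p$ with $p\geq0$ and $p<0$, respectively. Let $\iota_\pm$ be the inclusions
and $P_\pm$ the projections. Multiplication by $z$ acts on $L^2$, on the
submodule $H_+$, and on the quotient $H_-$. Thus $\iota_+$ and $P_-$ are module
maps. The formula $u(f)=P_+f\iota_-$ defines a derivation from $H_-$ to $H_+$,
and
\begin{equation}\label{31}
dP_+=-uP_-,\qquad d\iota_-=\iota_+u,\qquad\iota_+P_++\iota_-P_-=I.
\end{equation}
We use the same letters for the corresponding maps between
$\bH_\pm=H_\pm\otimes\cE$ and $\bL=L^2\otimes\cE$. The modules $\bH_+$ and
$\bH_-$ are $S_\infty$ and $S_\infty^*$. A cochain between these spaces is
called {\it $\fN$-valued} if the matrices of its values, with respect to the
$z^p$, have entries in $\fN$.

Put $b_j=2^j+1$, and define derivations from $H_+$ to $H_-$ by
$$\omega_j(z^a)=a2^{-j}P_-z^{a-b_j}\iota_+\qquad(a\geq0).$$
We have $\omega_j(z^a)=0$ for $a>2^j$, and $\|\omega_j(z^a)\|\leq a2^{-j}$.
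Therefore the series
$$\alpha_l(z^a)=\sum_{j\geq1}\omega_j(z^a)\otimes C_{l,j}$$
converges absolutely and defines a bounded $\fN$-valued derivation from
$\bH_+$ to $\bH_-$.

We use the following theorem of Pisier [Pi], in the form given in
[DaP, Theorem 3.1].

{\it Let $c_0,c_1,\dots$ satisfy the canonical anticommutation relations, and
suppose that $\sup_k(k+1)^2\sum_{i\geq k}|a_i|^2<\infty$. Put
$\Gamma=[a_{i+p}c_{i+p}]_{i,p\geq0}$. Then
$\left(\begin{smallmatrix}S_\infty^*&\Gamma\\0&S_\infty\end{smallmatrix}\right)$
is polynomially bounded.}

For the CAR system, $\alpha_l(z)$ is such a matrix $\Gamma$, after the
generators are renumbered. Here $a_k=\sqrt2\,2^{-j}$ for $k=2^j-1$, and $a_k=0$
for other $k$, so the supremum is at most $8/3$. Thus, for this system, the
extensions defined by $\alpha_l$ and $u$ lie in $\mathsf H$.

The cocycles studied in this paper are
\begin{equation}\label{32}
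\mathbf c_{2r-1}=\alpha_1u\alpha_2u\cdots u\alpha_r\quad(r\geq1),\qquad
\mathbf c_{2r-2}=u\alpha_2u\cdots u\alpha_r\quad(r\geq2).
\end{equation}
The cocycle $\mathbf c_n$ has degree $n$. It acts from $\bH_+$ to $\bH_-$ for
odd $n$, and from $\bH_+$ to $\bH_+$ for even $n$.

\section{Preliminaries: complexes of scalar functions}

Fix $r\geq1$ and put $[r]=\{1,\dots,r\}$. For $\Lambda\subset[r]$ let
$M_\Lambda$ be the monoid of the monomials
$$z^a\prod_{l\in\Lambda}t_l^{\nu_l},\qquad \nu_l\geq0,\quad a\in\mathbb Z,$$
subject to the condition that $a\geq0$ if all $\nu_l$ vanish. A monomial is
{\it marked} if it contains some $t_l$. A marked monomial is divisible in
$M_\Lambda$ by every power of $z$.

An {\it $n$-simplex of type $\Lambda$} is a tuple
$\sigma=(m_0,\dots,m_{n+1})$ in $M_\Lambda$ whose product is
$z^w\prod_{l\in\Lambda}t_l$ for some integer $w=w(\sigma)$. We call $m_0$ and
$m_{n+1}$ its {\it ends}. For $0\leq i\leq n$, the face $\sigma^{(i)}$ is
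obtained by replacing the two entries $m_i,m_{i+1}$ by their product. For
$0\leq i\leq n+1$ and $b\geq0$, the simplex $\sigma[i,b]$ is obtained by
multiplying $m_i$ by $z^b$.

Let $D^n_\Lambda$ be the space of complex functions $\Psi(j,\sigma)$ of a
multi-index $j\in\mathbb N^{[r]\setminus\Lambda}$ and an $n$-simplex $\sigma$
of type $\Lambda$ which satisfy the following conditions for some $K$.
\begin{enumerate}
\item[(D1)] $\Psi(j,\sigma)=0$ if an end of $\sigma$ is marked.
\item[(D2)] $\sum_{b\geq0}\sup_j|\Psi(j,\sigma[i,b])|^2\leq K^2$ for every
$\sigma$ and for $i\in\{0,n+1\}$.
\item[(D3)] Fix $\sigma$, any positions $i,i'$, distinct
$l,l'\in[r]\setminus\Lambda$, and all coordinates of $j$ except $j_l,j_{l'}$.
Then the function
$$\bigl((j_l,b),(j_{l'},b')\bigr)\mapsto\Psi(j,\sigma[i,b][i',b'])$$
has $\gamma_2$-norm at most $K$.
\end{enumerate}
By (D2), $|\Psi|\leq K$. Put
$(d\Psi)(j,\sigma)=\sum_i(-1)^i\Psi(j,\sigma^{(i)})$. A face of $\sigma[i,b]$
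has the form $\sigma'[i',b]$, where $\sigma'$ is the corresponding face of
$\sigma$, and $i'$ is an end position if $i$ is. So $d$ preserves
(D1)--(D3), and $D_\Lambda$ is a complex. The functions for which
$$\sup\{|\Psi(j,\sigma)|:\ w(\sigma)\geq W\}\to0\qquad(W\to+\infty),$$
the supremum being over $j$ and $\sigma$, form a subcomplex $Z_\Lambda$.

Let $l\notin\Lambda$, and let $\sigma$ have type $\Lambda\cup\{l\}$. Substitute
$t_l=z^{b_k}$ in $\sigma$. For all large $k$ the result $\sigma_k$ is a simplex
of type $\Lambda$. For $\Psi\in D_\Lambda$ put
$$(\lambda_l\Psi)(j,\sigma)=\lim_{k\to\mathcal U}\Psi((j,k),\sigma_k),$$
where $(j,k)$ is the multi-index $j$ supplemented by $j_l=k$.

\begin{lemma}\label{lem41}
Each $\lambda_l$ is a chain map $D_\Lambda\to D_{\Lambda\cup\{l\}}$ that
vanishes on $Z_\Lambda$. For distinct $l,l'\notin\Lambda$ we have
$\lambda_l\lambda_{l'}=\lambda_{l'}\lambda_l$.
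\end{lemma}

\begin{proof}
The substitution commutes with taking faces and with
$\sigma\mapsto\sigma[i,b]$. Hence $\lambda_l$ commutes with $d$, and (D2) and
(D3) pass to the limit with the same $K$. If $t_l$ occurs in position $i$ and
$k_0$ is large, then
\begin{equation}\label{41}
\sigma_k=\sigma_{k_0}[i,b_k-b_{k_0}]\qquad(k\geq k_0).
\end{equation}
If $i$ is an end position, \eqref{41} and (D2) give
$(\lambda_l\Psi)(j,\sigma)=0$. If an end contains another $t_{l'}$, the same
follows from (D1). So $\lambda_l\Psi$ satisfies (D1). Since
$w(\sigma_k)\to+\infty$, $\lambda_l$ vanishes on $Z_\Lambda$.

Finally, apply \eqref{41} to both $t_l$ and $t_{l'}$. It shows that
$\lambda_l\lambda_{l'}\Psi$ and $\lambda_{l'}\lambda_l\Psi$ are the two
iterated limits of a function of the kind in (D3). They agree by \eqref{12}.
\end{proof}

\begin{proposition}\label{prop42}
If $\Lambda\neq\varnothing$, then the complex $D_\Lambda/Z_\Lambda$ is exact.
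\end{proposition}

\begin{proof}
We omit $j$ from the notation. By (D1), only simplices with unmarked ends
matter. For $1\leq s\leq|\Lambda|$, let $D_{\Lambda,s}$ and $Z_{\Lambda,s}$
consist of the functions in $D_\Lambda$ and $Z_\Lambda$ that are supported on
simplices with exactly $s$ marked entries. The operation
$\sigma\mapsto\sigma[i,b]$ does not change which entries are marked. Hence
$D_\Lambda=\bigoplus_sD_{\Lambda,s}$ and $Z_\Lambda=\bigoplus_sZ_{\Lambda,s}$.
The spaces $\bigoplus_{s'\geq s}D_{\Lambda,s'}$ form a finite filtration by
subcomplexes. It is enough to prove that each $D_{\Lambda,s}/Z_{\Lambda,s}$ is
exact for the induced differential $d'$.

Fix $s$. Let $i_1<\dots<i_s$ be the marked positions of an $n$-simplex
$\sigma$, and put $i_0=0$, $i_{s+1}=n+1$. For $0\leq g\leq s$, call
$\{k:i_g\leq k<i_{g+1}\}$ the $g$th {\it group} of $\sigma$. A group is
{\it short} if it has one element. If $k$ forms a short group, then
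$\sigma^{(k)}$ has a marked end or has only $s-1$ marked entries. Every other
face has unmarked ends and $s$ marked entries. Thus $d'=\sum_{g=0}^sd_g$,
where $(d_g\Psi)(\sigma)=0$ if the $g$th group is short, and otherwise
$$(d_g\Psi)(\sigma)=\sum_{i_g\leq k<i_{g+1}}(-1)^k\Psi(\sigma^{(k)}).$$

For $v\geq0$ define an $(n+1)$-simplex $\sigma_{g,v}$ as follows. If $g<s$, put
$i=i_{g+1}$ and replace $m_i$ by the pair $(z^v,z^{-v}m_i)$. If $g=s$, put
$i=i_s$ and replace $m_i$ by the pair $(z^{-v}m_i,z^v)$. In both cases the
$g$th group gains one element and the $i$th face of $\sigma_{g,v}$ is
$\sigma$. Put
$$(h_g\Psi)(\sigma)=(-1)^i\LIM_v\Psi(\sigma_{g,v}).$$
We have $w(\sigma_{g,v})=w(\sigma)$. Moreover,
$(\sigma[k,b])_{g,v}=\sigma_{g,v}[k',b]$, where $k'$ does not depend on $b$ or
$v$ and is an end position if $k$ is. Banach limits preserve the estimates in
(D2) and (D3). So $h_g$ preserves $D_{\Lambda,s}$ and $Z_{\Lambda,s}$, and
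lowers the degree by one.

We claim that
\begin{equation}\label{42}
d'h_g+h_gd'=I-\rho_g .
\end{equation}
Here $(\rho_g\Psi)(\sigma)=0$ unless the $g$th group is short, in which case
$(\rho_g\Psi)(\sigma)=\LIM_v\Psi(\tau_g^v\sigma)$. The map $\tau_g$ moves one
factor $z$ from $m_i$ to $m_{i-1}$ if $g<s$, and from $m_i$ to $m_{i+1}$ if
$g=s$.

Indeed, taking a face in a group $g'\neq g$ commutes with the insertion. When
the order of these two operations is changed, exactly one of the two indices
entering the signs shifts by one. Hence $d_{g'}h_g+h_gd_{g'}=0$. Now let $g<s$.
In $(h_gd_g\Psi)(\sigma)$, the face $k=i$ contributes $\Psi(\sigma)$, and the
face $k=i-1$ contributes
\begin{equation}\label{43}
-\LIM_v\Psi(\dots,m_{i-1}z^v,z^{-v}m_i,\dots).
\end{equation}
If the group is short, there are no other terms, and \eqref{42} follows. If it
is not short, the faces $k\leq i-2$ cancel the corresponding terms of
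$(d_gh_g\Psi)(\sigma)$. The remaining term of $(d_gh_g\Psi)(\sigma)$ is
$$\LIM_v\Psi(\dots,z^v,z^{-v}m_{i-1}m_i,\dots).$$
In this case $m_{i-1}=z^a$ for some $a\geq0$, and the shift $v\mapsto v+a$
shows that this term cancels \eqref{43}. The case $g=s$ is the mirror image,
with $m_{i+1}$ in place of $m_{i-1}$. This proves \eqref{42}.

By \eqref{42}, $\rho=\rho_0\cdots\rho_s$ is a chain map that induces the
identity on the cohomology of $D_{\Lambda,s}/Z_{\Lambda,s}$. It remains to show
that $\rho\Psi\in Z_{\Lambda,s}$ for every $\Psi$. The function $\rho\Psi$
vanishes unless all groups are short, that is, unless $n=s$. On such simplices
the maps $\tau_g$ commute, so $\rho\Psi$ is invariant under each of them.
These maps allow powers of $z$ to be moved between any two adjacent entries.
Therefore $(\rho\Psi)(j,\sigma)$ depends only on $j$, on the positions of the
$t_l$, and on $w(\sigma)$. There are finitely many choices of the positions.
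For each choice, (D2) says that $\sup_j|(\rho\Psi)(j,\sigma)|$ is square
summable as a function of $w(\sigma)\geq0$. Hence it tends to zero as
$w(\sigma)\to+\infty$.
\end{proof}

Put $\overline D_\Lambda=D_\Lambda$ for $\Lambda=\varnothing$ and for
$\Lambda=[r]$, and put $\overline D_\Lambda=D_\Lambda/Z_\Lambda$ otherwise. By
Lemma \ref{lem41}, the $\lambda_l$ induce commuting chain maps between these
complexes. Let $\theta_1,\dots,\theta_r$ be the generators of an exterior
algebra, each of degree one. Let $\theta_\Lambda$ be the product of the
$\theta_l$, $l\in\Lambda$, in increasing order. On
$\bigoplus_\Lambda\theta_\Lambda\overline D_\Lambda$ define
\begin{equation}\label{44}
\bD(\theta_\Lambda\Psi)=(-1)^{|\Lambda|}\theta_\Lambda\,d\Psi
+\sum_{l\notin\Lambda}\theta_l\theta_\Lambda\,\lambda_l\Psi .
\end{equation}
Then $\bD^2=0$.

\begin{corollary}\label{cor43}
Suppose that $\bD X=\theta_{[r]}\Phi$, where
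$X=\sum_\Lambda\theta_\Lambda X_\Lambda$ and $\Phi\in D_{[r]}$. If
$X_\varnothing$ is a coboundary in $D_\varnothing$, then $\Phi$ is a coboundary
in $D_{[r]}$.
\end{corollary}

\begin{proof}
If $X_\varnothing=d\Psi$, replace $X$ by $X-\bD\Psi$. This makes
$X_\varnothing$ zero and does not change $\bD X$. Suppose that $0<k<r$ and that
$X_\Lambda=0$ whenever $|\Lambda|<k$. Then $dX_\Lambda=0$ for $|\Lambda|=k$. By
Proposition \ref{prop42}, $X_\Lambda=d\Psi_\Lambda$ for these $\Lambda$.
Subtracting $\bD\sum_{|\Lambda|=k}(-1)^k\theta_\Lambda\Psi_\Lambda$ from $X$
removes the components with $|\Lambda|=k$. After finitely many steps
$X=\theta_{[r]}X_{[r]}$, and then $\Phi=(-1)^rdX_{[r]}$.
\end{proof}

\section{Products of Foguel--Hankel derivations}

Fix a system satisfying (C1)--(C3). Make $\bH_\pm$ and $\bL$ into
$M_\Lambda$-modules by letting marked monomials act as zero. Define
$\varepsilon_\pm\colon\cE\to\bH_\pm$ by $\varepsilon_+e=1\otimes e$ and
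$\varepsilon_-e=z^{-1}\otimes e$. For an $n$-cochain $\psi$ on $M_\Lambda$ from
$\bH_+$ to $\bH_-$, put
$$\widehat\psi(j,\sigma)=\varphi\bigl(C_j^*\,\varepsilon_-^*\,m_0\,
\psi(m_1,\dots,m_n)\,m_{n+1}\,\varepsilon_+\bigr),
\qquad j\in\mathbb N^{[r]\setminus\Lambda}.$$
Clearly $\widehat{d\psi}=d\widehat\psi$.

\begin{lemma}\label{lem51}
If $\psi$ is factorable and $\fN$-valued, then $\widehat\psi\in D_\Lambda$.
\end{lemma}

\begin{proof}
Condition (D1) is clear. The operators $Y=m_0\psi(m_1,\dots,m_n)m_{n+1}$ are
bounded uniformly in $\sigma$. The operators
$X_b=\varepsilon_-^*z^bY\varepsilon_+$ form a column of the matrix of $Y$, so
$\sum_bX_b^*X_b\leq\|Y\|^2$. By (C3) and the Cauchy--Schwarz inequality,
$|\varphi(C_j^*X_b)|^2\leq\varphi(X_b^*X_b)$. This gives (D2) for $i=0$. The
operators $X_b=\varepsilon_-^*Yz^b\varepsilon_+$ form a row, so
$\sum_bX_bX_b^*\leq\|Y\|^2$. By (C2) and (C3),
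$$|\varphi(C_j^*X_b)|^2=|\varphi(X_bC_j^*)|^2\leq\varphi(X_bX_b^*).$$
This gives (D2) for $i=n+1$.

In (D3) we may assume that $i\leq i'$. By \eqref{21}, the operator
$\varepsilon_-^*Y\varepsilon_+$ corresponding to $\sigma[i,b][i',b']$ can be
written as $R_bR'_{b'}$. Here $R'_{b'}\colon\cE\to\cK$ and
$R_b\colon\cK\to\cE$ for some Hilbert space $\cK$, and their norms are bounded
by a constant depending only on $\psi$. (If $i=i'$, split the action of
$z^{b+b'}m_i$ into those of $z^b$ and $z^{b'}m_i$.) By (C1),
$C_j^*=C_{l',j_{l'}}^*\,C\,C_{l,j_l}^*$, where $C$ is the product of the
remaining factors. Since $R_bR'_{b'}\in\fN$, (C2) gives
$$\varphi(C_j^*R_bR'_{b'})
=\varphi\bigl((C\,C_{l,j_l}^*R_b)(R'_{b'}C_{l',j_{l'}}^*)\bigr).$$
The first factor depends only on $(j_l,b)$, and the second only on
$(j_{l'},b')$. The form $\varphi(X'^*X)$ on $B(\cE,\cK)$ is positive
semidefinite, so (D3) follows.
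\end{proof}

Extend $u$ and the $\alpha_l$ to $M_\Lambda$ by zero on marked monomials. They
remain derivations, and \eqref{31} remains true. For $l\in\Lambda$ define a
bounded derivation $\eta_l$ from $\bL$ to $\bL$ by
$$\eta_l(t_lz^a)=z^a\quad(a\in\mathbb Z),\qquad
\eta_l(m)=0\quad\text{for all other }m\in M_\Lambda .$$
A {\it word of type $\Lambda$} is a composable product, acting from $\bH_+$ to
$\bH_-$, with the following factors: $\alpha_l$ exactly once for each
$l\in[r]\setminus\Lambda$; $\eta_l$ exactly once for each $l\in\Lambda$; and
any number of factors $\iota_\pm$, $P_\pm$, $u$. Words are factorable and
$\fN$-valued, so Lemma \ref{lem51} applies to them.

\begin{lemma}\label{lem52}
Let $\psi$ be a word of type $\Lambda$, and let $l\in[r]\setminus\Lambda$. Let
$\psi'$ be the word of type $\Lambda\cup\{l\}$ obtained by replacing $\alpha_l$
with $P_-\eta_l\iota_+$. Then $\lambda_l\widehat\psi=\widehat{\psi'}$.
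\end{lemma}

\begin{proof}
Expand each $\alpha_{l'}$ in its series and use (C3). We get
$$\widehat\psi(j,\sigma)
=\langle m_0\psi_j(m_1,\dots,m_n)m_{n+1}1,z^{-1}\rangle,$$
where $\psi_j$ is the cochain from $H_+$ to $H_-$ obtained by replacing $\cE$
with $\mathbb C$ and each $\alpha_{l'}$ with $\omega_{j_{l'}}$. All factors of
this product have norm at most one.

Let $\sigma$ have type $\Lambda\cup\{l\}$, and let $m$ be the entry on which
the factor $\alpha_l$ is evaluated. Put $j_l=k$ and $t_l=z^{b_k}$. If
$m=t_lz^a$, then the other factors do not depend on $k$, and
$$\omega_k(z^{a+b_k})=(a+b_k)2^{-k}P_-z^a\iota_+
\longrightarrow P_-\eta_l(m)\iota_+$$
in norm. Otherwise $\eta_l(m)=0$, and there are two cases. If $m$ contains
some $t_{l'}$ with $l'\in\Lambda$, the factor is zero. If $m=z^a$, the factor
has norm at most $a2^{-k}$, which tends to zero.
\end{proof}

\begin{theorem}\label{thm53}
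For no $n\geq1$ is the cocycle $\mathbf c_n$ of \eqref{32} the coboundary of a
factorable $\fN$-valued cochain on $M_\varnothing$.
\end{theorem}

\begin{proof}
If $\mathbf c_{2r-2}=d\psi$, then $\mathbf c_{2r-1}=-d(\alpha_1\psi)$. So it
suffices to treat $n=2r-1$.

We compute with sums of expressions $\theta_\Lambda\psi$, where $\psi$ is a
word of type $\Lambda$. Such an expression stands for the element
$\theta_\Lambda\widehat\psi$ of the complex \eqref{44}. We also allow the
$\theta_l$ to be written inside a word, with the convention that they commute
with $\iota_\pm$, $P_\pm$ and anticommute with the factors of degree one. Put
$e_l=\theta_l\eta_l$; it has degree two. By \eqref{31}, \eqref{44} and Lemma
\ref{lem52}, $\bD$ is computed on these expressions by the graded Leibniz rule
from
\begin{gather*}
\bD\iota_+=\bD P_-=\bD u=\bD e_l=0,\\
\bD P_+=-uP_-,\qquad\bD\iota_-=\iota_+u,\qquad\bD\alpha_l=P_-e_l\iota_+ .
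\end{gather*}
Put $y_l=u\alpha_l-P_+e_l\iota_+$; it also has degree two. These rules and the
identity $\iota_+P_++\iota_-P_-=I$ give
\begin{equation}\label{51}
\bD y_l=0,\qquad
\bD(\iota_-\alpha_l)=\iota_+u\alpha_l+\iota_-P_-e_l\iota_+
=\iota_+y_l+e_l\iota_+ .
\end{equation}
Define
\begin{align*}
X_1&=\alpha_1y_2\cdots y_r,\\
X_k&=P_-e_1\cdots e_{k-1}\,\iota_-\alpha_k\,y_{k+1}\cdots y_r&&(2\leq k\leq r),\\
Y_k&=P_-e_1\cdots e_k\,\iota_+\,y_{k+1}\cdots y_r&&(1\leq k\leq r).
\end{align*}
By \eqref{51}, $\bD X_1=Y_1$ and $\bD X_k=Y_{k-1}+Y_k$ for $k\geq2$. Hence
$X=\sum_{k=1}^r(-1)^{k-1}X_k$ satisfies
$$\bD X=(-1)^{r-1}Y_r=\pm\theta_{[r]}\widehat\kappa,\qquad\text{where}\quad
\kappa=P_-\eta_1\cdots\eta_r\iota_+ .$$
The component of $X$ with $\Lambda=\varnothing$ is $\widehat{\mathbf c}_{2r-1}$.

Suppose that $\mathbf c_{2r-1}=d\psi$ with $\psi$ factorable and $\fN$-valued.
By Lemma \ref{lem51}, $\widehat{\mathbf c}_{2r-1}$ is a coboundary in
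$D_\varnothing$. By Corollary \ref{cor43}, $\widehat\kappa=d\Psi$ for some
$\Psi\in D^{r-1}_{[r]}$. Put $\mu_1=t_1z^{-1}$ and $\mu_l=t_l$ for $l\geq2$.
For a permutation $\pi$ of $[r]$ put
$\sigma_\pi=(1,\mu_{\pi(1)},\dots,\mu_{\pi(r)},1)$. Then
$\widehat\kappa(\sigma_\pi)$ is $1$ for the identity permutation and $0$ for
all others. Thus
$$1=\sum_\pi\operatorname{sgn}(\pi)\widehat\kappa(\sigma_\pi)
=\sum_{i=0}^r(-1)^i\sum_\pi\operatorname{sgn}(\pi)\Psi(\sigma_\pi^{(i)}).$$
The terms with $i=0$ and $i=r$ vanish by (D1). For $0<i<r$, the face
$\sigma_\pi^{(i)}$ is unchanged when $\pi(i)$ and $\pi(i+1)$ are interchanged,
so the inner sum vanishes. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm54}
The group $\Ext^n_{\mathsf H}(S_\infty,S_\infty^*)$ is nonzero for every odd
$n$, and $\Ext^n_{\mathsf H}(S_\infty,S_\infty)$ is nonzero for every even
$n\geq2$. Each of these groups contains a class whose image in
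$\Ext^n_{\mathsf P}$ is nonzero. In particular, $\mathsf H$ and $\mathsf P$
have infinite global dimension.
\end{theorem}

\begin{proof}
Use the CAR system, for which $\fN=B(\cE)$. The factors of $\mathbf c_n$ define
extensions in $\mathsf H$. By Lemma \ref{lem21} and Theorem \ref{thm53}, their
splice is nonzero in $\Ext^n_{\mathsf P}$. Hence it is nonzero in
$\Ext^n_{\mathsf H}$.
\end{proof}

For a unital Banach algebra $\mathcal B$, a Hilbert $\mathcal B$-module is a
bounded unital representation of $\mathcal B$ on a Hilbert space.

\begin{corollary}\label{cor55}
Suppose that there are a bounded unital homomorphism
$\rho\colon\mathcal B\to\AD$ and a power bounded element $x\in\mathcal B$ with
$\rho(x)=z$. Then the category of Hilbert $\mathcal B$-modules has infinite
global dimension. This applies to the polydisk algebras and to the ball
algebras.
\end{corollary}

\begin{proof}
Composition with $\rho$ is an exact functor from $\mathsf H$ to the Hilbert
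$\mathcal B$-modules. Retaining only the action of $x$ is an exact functor from
the latter category to $\mathsf P$. Their composite is the inclusion
$\mathsf H\subset\mathsf P$, so Theorem \ref{thm54} applies. For the polydisk
and the ball, take $x=z_1$ and let $\rho$ be the restriction to the first
coordinate disk.
\end{proof}

\section{Completely bounded cohomology}

In this section the free system is used. Let
$\mathfrak M=B(L^2)\mathbin{\overline\otimes}\fN$. The action of $\AD$ on
$\bH_+\oplus\bH_-$, as the direct sum of these two modules, is a completely
contractive homomorphism into $\mathfrak M$. It makes $\mathfrak M$ a dual
operator bimodule. Let $H^n_{cb}(\AD,\mathfrak M)$ be the cohomology of the
Hochschild complex of multilinear maps that are completely bounded in the sense
of Christensen and Sinclair. By [PS], each such map on $\AD$ has the form
\eqref{21}, where the $\pi_i$ are restrictions of $*$-representations of
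$C(\mathbb T)$.

\begin{theorem}\label{thm61}
$H^n_{cb}(\AD,\mathfrak M)\neq0$ for every $n\geq1$.
\end{theorem}

\begin{proof}
We first show that $\alpha_l$ is completely bounded, using the standard
splitting of free generators; see [HP]. Let $Q_j^{\pm}$ be the projection onto
the span of those elements of $G$ whose $l$th coordinate is a reduced word
beginning with $x_{l,j}^{\pm1}$. Then $C_{l,j}=U_j+V_j$, where
$U_j=Q_j^+C_{l,j}$ and $V_j=C_{l,j}Q_j^-$. For $j\neq k$ we have $U_j^*U_k=0$
and $V_jV_k^*=0$.

Let $F_j=P_-z^{-b_j}\iota_+\colon H_+\to H_-$; this is a module map. Define
$X_jz^p=p2^{-j}F_jz^p$ and $Y_j=X_j-F_j$. Then
$$\omega_j(z^a)=X_jz^a-z^aX_j=Y_jz^a-z^aY_j .$$
The operators $\sum_jX_j^*X_j$ and $\sum_jY_jY_j^*$ are diagonal. Their entries
at $z^p$ and at $z^{-1-p}$, respectively, equal
$\sum_{2^j\geq p}p^24^{-j}\leq4/3$. So the partial sums of
$\sum_j(X_j\otimes U_j+Y_j\otimes V_j)$ are uniformly bounded. A weak cluster
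point $W$ of them satisfies $\alpha_l(f)=Wf-fW$ for all polynomials $f$. Hence
$\alpha_l$ extends to a completely bounded derivation on $\AD$, which is still
$\fN$-valued.

The derivation $u$ is completely contractive. Thus $\mathbf c_n$ is a
completely bounded cocycle with values in a corner of $\mathfrak M$. The
projections onto $\bH_\pm$ commute with the action of $\AD$. So, if
$\mathbf c_n$ had a completely bounded primitive with values in $\mathfrak M$,
the corresponding corner of that primitive would also be a primitive. It would
be factorable and $\fN$-valued, contrary to Theorem \ref{thm53}.
\end{proof}

\section{The construction of a cyclic contraction with extensions of every degree}

We return to the CAR system. To obtain a cyclic operator we use the method of
Gamal' [G, Sections 5 and 6]: truncate, separate the eigenvalues by a small
perturbation, and move the resulting blocks apart by M\"obius maps. For a
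derivation $\delta$, let $\|\delta\|$ be the supremum of $\|\delta(f)\|$ over
the polynomials with $\|f\|_\infty\leq1$. The expansion in the next proof is
also used in [Cl2].

\begin{lemma}\label{lem71}
Let $A$ be a nilpotent operator and $B$ a contraction. Let $\delta$ be a
derivation from the module of $A$ to the module of $B$. For $A'$ near $A$, let
$\delta'$ be the derivation from the module of $A'$ to the module of $B$ with
$\delta'(z)=\delta(z)$. Then $\|\delta'-\delta\|\to0$ as $\|A'-A\|\to0$. The
same holds for derivations in the opposite direction.
\end{lemma}

\begin{proof}
For a polynomial $f$ put $f_k=\sum_{a>k}\widehat f(a)z^{a-k-1}$. Then
$\|f_k\|_\infty\leq(k+2)\|f\|_\infty$ and
$\delta'(f)=\sum_{k\geq0}f_k(B)\delta(z)A'^k$. By von Neumann's inequality,
$$\|\delta'-\delta\|\leq\|\delta(z)\|\sum_{k\geq0}(k+2)\|A'^k-A^k\| .$$
By Cauchy's formula on the circle of radius $1/2$,
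$\sup_k2^k\|A'^k-A^k\|\to0$ as $A'\to A$. The opposite direction is symmetric.
\end{proof}

Fix $n\geq2$, and write $\mathbf c_n=\delta_1\cdots\delta_n$ as in \eqref{32}.
For $J\geq n$ put $\cE_J=\fA_J\Omega$. These finite dimensional spaces
increase, and their union is dense in $\cE$. For $l\leq J$, the space $\cE_J$
reduces $C_{l,j}$ if $j\leq J$. If $j>J$, the compression of $C_{l,j}$ to
$\cE_J$ is zero, because the trace is invariant under changing the sign of
$c_{l,j}$. Let $\delta_i^J$ be the compression of $\delta_i$ to the spaces
$H_\pm\otimes\cE_J$. It is a derivation, and
$\|\delta_i^J\|\leq\|\delta_i\|<\infty$. Put
$$\cK_J=\operatorname{span}\{z^p:0\leq p<2^J\}\otimes\cE_J,\qquad
\cK_J^-=\operatorname{span}\{z^p:-2^J\leq p<0\}\otimes\cE_J .$$
The first is a quotient module of $H_+\otimes\cE_J$, and the second is a
submodule of $H_-\otimes\cE_J$. The compression of $\alpha_l$ is
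$\sum_{j\leq J}\omega_j\otimes C_{l,j}$. Its values vanish on the orthogonal
complement of $\cK_J$ and have range in $\cK_J^-$.

Put $\cG_J=\cK_J^-$ if $n$ is odd, and $\cG_J=\cK_J$ if $n$ is even. Then
$\delta_n^J$ induces a derivation defined on $\cK_J$, and $\delta_1^J$ induces
a derivation into $\cG_J$. Let $A_J$ and $B_J$ be the actions of $z$ on $\cK_J$
and $\cG_J$. They are contractions that are strictly triangular in suitable
orthonormal bases. Put
$$A_J'=(1-\epsilon)A_J+\epsilon\Delta,\qquad
B_J'=(1-\epsilon)B_J+\epsilon\Delta',$$
where $\Delta$ and $\Delta'$ are diagonal in these bases, and all their
diagonal entries are distinct numbers in $(0,1)$. Then $A'_J\oplus B'_J$ is a
contraction with simple eigenvalues in $(0,\epsilon)$.

Replace $A_J$, $B_J$ by $A'_J$, $B'_J$, and change the first and last
derivations as in Lemma \ref{lem71}. Choose $0<\epsilon<1/J$ so small that each
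of these two derivations changes by at most $1/J$ in norm. Let $\mathbf c_n^J$
be the product of the resulting $n$ derivations. It is a cocycle from
$(\cK_J,A'_J)$ to $(\cG_J,B'_J)$.

\begin{lemma}\label{lem72}
There are no cochains $\psi^J$, $J\geq n$, such that $d\psi^J=\mathbf c_n^J$
and such that the $\psi^J$ have factorizations \eqref{21} in which all $V_i$
and all $\pi_i(z^a)$ are bounded uniformly in $J$.
\end{lemma}

\begin{proof}
Suppose that there are. Extend all operators by zero to $\bH_\pm$. As
$J\to\infty$, the operators $A'_J$ and $B'_J$ and their adjoints converge
strongly to the actions of $z$ on the corresponding spaces $\bH_\pm$ and their
adjoints. On each tuple of monomials, $\mathbf c_n^J$ converges strongly to
$\mathbf c_n$. Let $\psi$ be the pointwise limit of $\psi^J$ along $\mathcal U$
in the weak operator topology. Then $d\psi=\mathbf c_n$. Moreover, $\psi$
factors through the ultraproducts of the modules in the given factorizations.
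This contradicts Theorem \ref{thm53}.
\end{proof}

\begin{theorem}\label{thm73}
There is a cyclic contraction $T$ such that $I-T$ is of trace class, $T$ is
annihilated by a Blaschke product with simple zeros in $(0,1)$, and
$\Ext^n_{\mathsf H}(T,T)\neq0$ for every $n\geq1$.
\end{theorem}

\begin{proof}
Enumerate the pairs $(n,J)$, $2\leq n\leq J$, by $\nu\in\mathbb N$, and let
$R_\nu$ be the corresponding matrix $A'_J\oplus B'_J$. For $0<w<1$ put
$\beta_w(z)=(w-z)/(1-wz)$. Then $\beta_w(R_\nu)$ is a contraction, and it tends
to $I$ as $w\to1$. Choose $w_\nu$ successively so close to $1$ that
$T_\nu=\beta_{w_\nu}(R_\nu)$ has two properties: the trace norm of $I-T_\nu$ is
at most $2^{-\nu}$, and the eigenvalues of $T_\nu$ lie in $(0,1)$ and exceed
those of the preceding blocks. Put $T=\bigoplus_\nu T_\nu$. Then $I-T$ is of
trace class. The eigenvalues of $T$ are simple and satisfy the Blaschke
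condition, and the Blaschke product with these zeros annihilates $T$.

Choose cyclic vectors $x_\nu$ for $T_\nu$ with $\sum\|x_\nu\|^2<\infty$, and
put $x=\bigoplus x_\nu$. Let $\Theta_\nu$ be the Blaschke product whose zeros
are the eigenvalues of all blocks other than $T_\nu$. The invariant subspace
generated by $x$ contains $\Theta_\nu(T)x=\Theta_\nu(T_\nu)x_\nu$, which is
cyclic for $T_\nu$. Hence $x$ is cyclic for $T$.

The module of $T$ has a one-dimensional direct summand, with some eigenvalue
$\zeta$. The derivation $f\mapsto f'(\zeta)$ gives a nonsplit extension of this
summand by itself. So $\Ext^1_{\mathsf H}(T,T)\neq0$.

Let $n\geq2$. For each $J\geq n$, compose all module actions and derivations
that occur in $\mathbf c_n^J$ with the map $f\mapsto f\circ\beta_{w_\nu}$,
where $\nu$ corresponds to $(n,J)$. This map is an isometric involutive
automorphism of $\AD$, so all polynomial bounds are unchanged. Taking direct
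sums over $J$, we obtain $n$ composable extensions in $\mathsf H$. The two end
modules $\cK$ and $\cG$ of their splice are direct summands of the module of
$T$.

Suppose that the splice is zero in $\Ext^n_{\mathsf H}(\cK,\cG)$. By Lemma
\ref{lem21}, the product of its derivations has a primitive \eqref{21} with
polynomially bounded $\pi_i$. This primitive extends continuously to $\AD$ in
each variable. Compress it to the $J$th summands, and compose each variable
with the same automorphism again. We obtain primitives of all the
$\mathbf c_n^J$ with uniformly bounded factorizations, contrary to Lemma
\ref{lem72}. Thus $\Ext^n_{\mathsf H}(\cK,\cG)\neq0$, and this group is a
direct summand of $\Ext^n_{\mathsf H}(T,T)$.
\end{proof}

\section*{References}

[CC] J. F. Carlson and D. N. Clark, Cohomology and extensions of Hilbert
modules, {\it J. Funct. Anal.}, {\bf 128} (1995), 278--306.

[CCFW] J. F. Carlson, D. N. Clark, C. Foias and J. P. Williams, Projective
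Hilbert $A(\mathbb D)$-modules, {\it New York J. Math.}, {\bf 1} (1994), 26--38.

[Cl1] R. Clou\^atre, On the unilateral shift as a Hilbert module over the disc
algebra, arXiv:1302.6170.

[Cl2] R. Clou\^atre, Spectral and homological properties of Hilbert modules
over the disc algebra, {\it Studia Math.}, {\bf 222} (2014), 263--282.

[DaP] K. R. Davidson and V. I. Paulsen, Polynomially bounded operators,
{\it J. reine angew. Math.}, {\bf 487} (1997), 153--170.

[DoP] R. G. Douglas and V. I. Paulsen, {\it Hilbert modules over function
algebras}, Pitman Res. Notes Math. {\bf 217}, Longman, 1989.

[G] M. F. Gamal', Examples of cyclic polynomially bounded operators that are
not similar to contractions, {\it Acta Sci. Math. (Szeged)}, {\bf 82} (2016),
597--628.

[Gr] A. Grothendieck, Crit\`eres de compacit\'e dans les espaces fonctionnels
g\'en\'eraux, {\it Amer. J. Math.}, {\bf 74} (1952), 168--186.

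[HP] U. Haagerup and G. Pisier, Bounded linear operators between
$C^*$-algebras, {\it Duke Math. J.}, {\bf 71} (1993), 889--925.

[M] S. Mac Lane, {\it Homology}, Springer, 1963.

[MR] M. Mathieu and M. Rosbotham, Exact structures for operator modules,
arXiv:2105.05006.

[Pa] V. I. Paulsen, Relative Yoneda cohomology for operator spaces,
{\it J. Funct. Anal.}, {\bf 157} (1998), 358--393.

[Pi] G. Pisier, A polynomially bounded operator on Hilbert space which is not
similar to a contraction, {\it J. Amer. Math. Soc.}, {\bf 10} (1997), 351--369.

[PS] V. I. Paulsen and R. R. Smith, Multilinear maps and tensor norms on
operator systems, {\it J. Funct. Anal.}, {\bf 73} (1987), 258--276.

\end{document}
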